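\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ua}{\underline a}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Q}{\mathcal Q}

\begin{document}
\title{Self-Affine Sceneries in Adapted Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Kempton's theorem that a separated self-affine measure, with positive matrices and absolutely continuous projections in Furstenberg-typical directions, generates a rotated copy of one ergodic fractal distribution at almost every point.
\end{abstract}

\setlength{\parskip}{0.3cm}\setlength{\parindent}{0cm}

\section{Introduction}

The statistics of the magnifications of a measure carry a great deal of information about its dimension, projections and slices, \cite{Fur,Hoc,HS}. For self-affine measures these statistics are awkward to compute, because undoing the contractions turns a small ball into a long thin ellipse.

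Typical magnifications of many self-affine sets look like an interval times a Cantor set, \cite{BaK,KKR}. For measures, the scenery was described on Bedford--McMullen carpets in \cite{FFS} and for separated diagonal systems in \cite{BKPW}. Kempton \cite[Theorem 6.1]{Kem} treated positive matrices under a projection condition. He showed that, up to a rotation depending on the point, the scenery is distributed like Lebesgue measure times the scenery of a typical slice. His argument first analyses the slices, then dilates thin ellipses cylinder by cylinder to build an auxiliary flow. He reaches the true scenery through singular value decompositions and a continuity theorem in the direction of the ellipses. Py\"or\"al\"a \cite{Pyo} developed this method to show, with no projection condition, that suitable projections of the magnifications are close to slices.

In this article we prove Kempton's theorem by taking the two invariant directions of the matrix products as coordinate axes. In these coordinates, zooming in is \emph{exactly} a shift of the code followed by a horizontal stretch. One application of Lebesgue's differentiation theorem gives the limit of the stretches, and the ergodic theorem then gives the sceneries of the measure and of its slices together. Returning to the original coordinates involves a rotation and one fixed shear, and the shear has no effect on the limit measures. No ellipses, auxiliary flow or continuity in the direction are needed. Kempton's statement also records two relations between the scenery and his auxiliary flow. We do not use them, but we prove them in the appendix so that the whole statement is covered.

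The suspension flow, and the idea that absolute continuity produces Lebesgue measure times a slice, come from \cite{Kem}. The invariant splitting is standard in the dimension theory of self-affine measures, \cite{Bar,BK}, as is the averaging argument of Maker \cite{Mak} which we repeat. Reflections of slices are also tracked in \cite{Pyo}, and our final change of coordinates is an elementary case of the principle in \cite[Proposition 1.9]{Hoc}. Our contribution is to combine these so that the geometric approximations disappear. No result of \cite{Kem} is assumed.

\subsection{The Scenery Flow}

Let $X$ be the closed unit disk and $\Leb$ Lebesgue measure on $\R$. We write $G\nu$ for the image of a measure $\nu$ under a map $G$, and $\nu-x$ for its translate by $-x$. If $\nu$ is a Radon measure on $\R$ or $\R^2$ whose support contains $0$, put
\[
S_t\nu(B)=\frac{\nu(e^{-t}B)}{\nu(B(0,e^{-t}))},\qquad B\subset B(0,1),
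\]
where balls are closed. Probability measures on $B(0,1)$ carry the weak$^*$ topology, metrised by the Prokhorov metric $d$. We say that $\nu$ \emph{generates} a distribution $P$ if $\frac1T\int_0^T\delta_{S_t\nu}\,dt\to P$ weakly as $T\to\infty$, and that $\nu$ generates $P$ \emph{at $x$} if $\nu-x$ generates $P$.

The map $S_t$ is continuous, for vague convergence, at any $\nu$ giving no mass to the boundary of $B(0,e^{-t})$. By Fubini's theorem, a product $\Leb\times m$ gives no mass to the boundary of any ellipse.

A \emph{fractal distribution} is an $S_t$-invariant distribution with the quasi-Palm property, which says, roughly, that null sets are preserved on moving the origin to a typical point, see \cite[Section 1.2]{Hoc}. Once a limit distribution is known to exist, this property is automatic.

\begin{theorem}[{\cite[Theorem 1.7]{Hoc}; for Euclidean balls, \cite[Appendix A]{KSS}}]\label{Palm}
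Let $\nu$ be any Radon measure on $\R^2$. For $\nu$-almost every $x$, any distribution generated by $\nu$ at $x$ is a fractal distribution.
\end{theorem}

\section{A First Example}

Throughout, $H_\lambda(\xi,\eta)=(\lambda\xi,\eta)$ denotes horizontal stretching. For $b\in(\frac12,1)$ consider the carpet of \cite[Section 2]{Kem}, defined by the maps
\[
(\xi,\eta)\mapsto\left(b\xi,\tfrac{\eta}{3}\right),\qquad(\xi,\eta)\mapsto\left(b\xi+1-b,\tfrac{\eta+2}{3}\right).
\]
Let $\mu$ be a Bernoulli measure on it, $\pi$ the coding map and $\sigma$ the shift. A composition of $n$ maps has linear part $3^{-n}H_{(3b)^n}$, and so
\[
S_{n\log3}(\mu-\pi(\ua))=S_0H_{(3b)^n}(\mu-\pi(\sigma^n\ua)).
\]
On the right, a stationary sequence of measures is being stretched more and more. The scenery can therefore be read off from the limit of the stretches about one typical point. We now show that the same identity holds in general, provided that the axes are allowed to move with the code.

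\section{Positive Matrices and Adapted Coordinates}\label{Setting}

Let $A_1,\dots,A_k$ be invertible $2\times2$ matrices with strictly positive entries and norm less than one. Let $T_i(z)=A_iz+d_i$ map $X$ onto pairwise disjoint subsets of $X$, and let $E$ be the attractor. For a word $w=a_1\cdots a_n$ write $T_w=T_{a_1}\circ\cdots\circ T_{a_n}$, $A_w=A_{a_1}\cdots A_{a_n}$ and $X_w=T_w(X)$. Give $\{1,\dots,k\}^{\mathbb Z}$ the Bernoulli measure with weights $p_i>0$. The law of $\pi(\ua)=\lim_nT_{a_1\cdots a_n}(0)$ is the self-affine measure $\mu=\sum_ip_iT_i\mu$.

Let $\Q_1,\Q_2$ be the closed first and second quadrants, also viewed as sets of directions. We recall the usual contraction estimate: there is $\tau\in(0,1)$ such that
\begin{equation}\label{cone}
|\det A_w|=O(\tau^{|w|})\,|A_wz|^2\qquad\text{for all unit vectors }z\in\Q_1.
\end{equation}
Indeed, each $A=A_i$ multiplies the product of the coordinates of a vector in $\Q_1$ by at least $A_{11}A_{22}+A_{12}A_{21}>|\det A|$, and this product is bounded below once one matrix has been applied to $z$.

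By \eqref{cone} the cone $A_w\Q_1$ has angle $O(\tau^{|w|})$. So does $A_w^{-1}\Q_2$, which is perpendicular to $A_w^{\top}\Q_1$. Hence we may define directions
\[
F(\ua)=\bigcap_nA_{a_1}\cdots A_{a_n}\Q_1,\qquad
\rho(\ua)=\bigcap_nA_{a_0}^{-1}A_{a_{-1}}^{-1}\cdots A_{a_{-n}}^{-1}\Q_2.
\]
They stay a positive distance from the coordinate axes, and $A_{a_1}^{-1}$ maps them to $F(\sigma\ua)$ and $\rho(\sigma\ua)$. The law of $\rho(\ua)$ is the Furstenberg measure $\mu_F$. Note that $\rho(\ua)$ is independent of $\pi(\ua)$. We assume the following from now on.

{\bf Projection Condition:} For $\mu_F$-almost every $\theta$, the projection of $\mu$ along lines in direction $\theta$ is absolutely continuous.

Matrices with negative determinant turn vectors in $\Q_2$ upside down, so we keep track of a sign. Let $\Omega$ be the set of pairs $\omega=(\ua,\varepsilon)$, where $\varepsilon$ lies in the subgroup of $\{\pm1\}$ generated by the signs of the $\det A_i$. Let $\PP$ be the product of the Bernoulli and uniform measures, and put
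\[
f(\ua,\varepsilon)=(\sigma\ua,\ \varepsilon\operatorname{sgn}\det A_{a_1}).
\]
This is the two-sided shift of a stationary irreducible Markov chain on pairs (letter, sign), so it is invertible, measure preserving and ergodic.

Fix $c>0$ such that the sets $T_i(E)$ are more than $2c$ apart. Let $u(\omega)$ and $v(\omega)$ be the vectors of length $c$ in directions $F(\ua)$ and $\rho(\ua)$ whose second coordinates have signs $+1$ and $\varepsilon$ respectively. Our coordinates, and the measure $\mu$ written in them, are
\[
C_\omega(\xi,\eta)=\pi(\ua)+\xi u(\omega)+\eta v(\omega),\qquad\mu_\omega=C_\omega^{-1}\mu.
\]
The matrix $A_{a_1}$ maps $u(f\omega)$ and $v(f\omega)$ to positive multiples of $u(\omega)$ and $v(\omega)$. Thus there are numbers $r_n(\omega),\lambda_n(\omega)>0$ with
\begin{equation}\label{diag}
C_\omega^{-1}\circ T_{a_1\cdots a_n}\circ C_{f^n\omega}=e^{-r_n(\omega)}H_{\lambda_n(\omega)}.
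\end{equation}
Both entries of this diagonal matrix are less than one. The function $r=r_1$ is bounded away from $0$ and $\infty$, and $r_{n+1}=r_n+r\circ f^n$.

\begin{prop}\label{Zoom}
We have $\lambda_n\to\infty$ uniformly on $\Omega$, and whenever $\lambda_n(\omega)\geq1$,
\[
S_{r_n(\omega)}\mu_\omega=S_0H_{\lambda_n(\omega)}\mu_{f^n\omega}.
\]
\end{prop}

\begin{proof}
The angle between $u$ and $v$ is bounded away from $0$ and $\pi$, so by \eqref{diag} $|\det A_{a_1\cdots a_n}|$ is comparable to $\lambda_ne^{-2r_n}$. By \eqref{cone} with $z=u(f^n\omega)/c$ it is $O(\tau^n)\lambda_n^2e^{-2r_n}$. Hence $1/\lambda_n=O(\tau^n)$.

The set $C_\omega(X)$ meets no $T_i(E)$ with $i\neq a_1$. So $\mu=p_{a_1}T_{a_1}\mu$ on this set, which by \eqref{diag} gives the case $n=1$ of
\[
\mu_\omega(e^{-r_n}H_{\lambda_n}B)=p_{a_1}\cdots p_{a_n}\,\mu_{f^n\omega}(B),\qquad B\subset X.
\]
The general case follows by induction, since the matrices \eqref{diag} map $X$ into itself. If $\lambda_n\geq1$ we may take $B=H_{\lambda_n}^{-1}B'$ for any $B'\subset X$, and normalising completes the proof.
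\end{proof}

\section{Stretching and Slices}

Disintegrate $\mu$ over the lines in direction $\rho(\ua)$. Let $m_\omega$ be the conditional measure on the line through $\pi(\ua)$, regarded as a measure on $\R$ by means of the parametrisation $\eta\mapsto\pi(\ua)+\eta v(\omega)$.

\begin{lemma}\label{Stretch}
For almost every $\omega$, the support of $m_\omega$ contains $0$, and as $\lambda\to\infty$ the measures $\lambda\cdot(H_\lambda\mu_\omega)$ converge vaguely to a positive multiple of $\Leb\times m_\omega$.
\end{lemma}

\begin{proof}
Condition on a typical value of $\rho(\ua)$, and let $\ell$ be a linear functional with this kernel. The point $x=\pi(\ua)$ still has law $\mu$. By the projection condition $\mu=\int\kappa_y\,dy$, where $\kappa_y$ is the conditional measure on $\ell^{-1}(y)$ multiplied by the density of $\ell\mu$ at $y$.

Take a countable dense set of functions $\psi\in C(X)$, including $\psi=1$. Almost surely $y=\ell(x)$ is a Lebesgue point of each of the integrable functions $y'\mapsto\int\psi\,d\kappa_{y'}$, and $x$ lies in the support of $\kappa_y$. Then for all $g\in C_c(\R)$,
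\begin{align*}
\lambda\int g(\lambda\ell(z-x))\,\psi(z)\,d\mu(z)
&=\int g(s)\left(\int\psi\,d\kappa_{y+s/\lambda}\right)ds\\
&\longrightarrow\int g\,d\Leb\int\psi\,d\kappa_y.
\end{align*}
So the image of $\lambda\cdot\mu$ under $z\mapsto(\lambda\ell(z-x),z)$ converges vaguely on $\R\times X$ to $\Leb\times\kappa_y$. Now $C_\omega^{-1}(z)=(\beta\ell(z-x),\eta(z))$ for a constant $\beta\neq0$ and an affine function $\eta$. Pushing forward by the proper map $(s,z)\mapsto(\beta s,\eta(z))$ gives the lemma.
\end{proof}

In particular, the limit provides a version of $m_\omega$ which is measurable in $\omega$.

\section{The Full Scenery Flow}

Put $F_2(m)=S_0(\Leb\times m)$, so that $F_2S_t=S_tF_2$ for $t\geq0$, and define
\[
P=\frac1{\int r\,d\PP}\int\!\!\int_0^{r(\omega)}\delta_{S_tm_\omega}\,dt\,d\PP(\omega),\qquad P_2=F_2P.
\]

\begin{prop}\label{Generate}
The distributions $P$ and $P_2$ are invariant and ergodic. For almost every $\omega$, the slice $m_\omega$ generates $P$ and the measure $\mu_\omega$ generates $P_2$.
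\end{prop}

Thus $P$ is the distribution generated by typical slices, and $P$, $P_2$ are the distributions so named in \cite{Kem}, where the orientation of slices is left implicit.

\begin{proof}
Define $W_n$ on $\Omega$ by $W_n(f^n\omega)=S_{r_n(\omega)}\mu_\omega$. By Proposition \ref{Zoom}, for large $n$ we have $W_n(\omega)=S_0H_\lambda\mu_\omega$ with $\lambda=\lambda_n(f^{-n}\omega)\to\infty$. So by Lemma \ref{Stretch}, almost surely
\begin{equation}\label{limit}
S_tW_n(\omega)\to F_2(S_tm_\omega)\qquad\text{for all }t\geq0.
\end{equation}

By definition $W_{n+1}(f\omega)=S_{r(\omega)}W_n(\omega)$, and in the limit this becomes $F_2(m_{f\omega})=F_2(S_{r(\omega)}m_\omega)$. As $F_2(m)$ determines $m$ on $(-1,1)$ up to a constant factor, we get $S_tm_{f\omega}=S_{t+r(\omega)}m_\omega$ for $t>0$. Hence $(\omega,t)\mapsto S_tm_\omega$ is a factor map from the suspension flow over $f$ with roof $r$, which is ergodic. It follows that $P$ and its factor $P_2$ are invariant and ergodic, and by Birkhoff's theorem almost every $m_\omega$ generates $P$.

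Now let $\varphi$ be a continuous function on the probability measures on $X$, and set
\[
g_n(\omega)=\int_0^{r(\omega)}\varphi(S_tW_n(\omega))\,dt,\qquad
g(\omega)=\int_0^{r(\omega)}\varphi(F_2(S_tm_\omega))\,dt.
\]
These functions are uniformly bounded, and $g_n\to g$ almost surely by \eqref{limit}. By Birkhoff's theorem, almost surely for every $j$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}|g_n-g|(f^n\omega)\leq\int\sup_{n\geq j}|g_n-g|\,d\PP,
\]
and the right hand side tends to $0$ as $j\to\infty$. Therefore
\[
\frac1N\int_0^{r_N(\omega)}\varphi(S_t\mu_\omega)\,dt=\frac1N\sum_{n<N}g_n(f^n\omega)\to\int g\,d\PP=\int r\,d\PP\int\varphi\,dP_2.
\]
Since $r_N/N\to\int r\,d\PP$ and $r$ is bounded, the time averages of $\varphi(S_t\mu_\omega)$ tend to $\int\varphi\,dP_2$. Taking a countable dense set of $\varphi$ finishes the proof.
\end{proof}

It remains to undo the change of coordinates. For $\theta\in\Q_1$ let $R_\theta$ be the rotation, by an angle in $[0,\frac\pi2]$, which takes the horizontal direction to $\theta$.

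\begin{theorem}[Kempton]\label{Main}
Let $\mu$ be a self-affine measure as in Section \ref{Setting}, satisfying the projection condition. For almost every $\ua$, the measure $\mu$ generates the ergodic fractal distribution $R_{F(\ua)}P_2$ at $\pi(\ua)$.
\end{theorem}

\begin{proof}
The sign $\varepsilon=1$ has positive probability, so for almost every $\ua$ Proposition \ref{Generate} applies to $\omega=(\ua,1)$. The basis $u(\omega),v(\omega)$ is positively oriented, and hence
\[
\mu-\pi(\ua)=R_{F(\ua)}L\mu_\omega,\qquad L=\begin{pmatrix}c&*\\0&e^s\end{pmatrix}
\]
for some $s\in\R$. Affine maps of the line preserve $\Leb$ up to a factor depending only on their slope. So, up to a constant factor, $L$ acts on every product $\Leb\times m$ as dilation by $e^s$.

Fix $K>\log\|L^{-1}\|\geq-s$ and let $\Phi(\nu)=S_K(L\nu)$. This depends only on the normalised restriction of $\nu$ to the ellipse $e^{-K}L^{-1}X\subset X$. Consequently
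\[
S_{t+K}(L\mu_\omega)=\Phi(S_t\mu_\omega),
\]
and at every measure $F_2(m)$ the map $\Phi$ is continuous and agrees with $S_{K+s}$. By the continuous mapping theorem, $L\mu_\omega$ generates $\Phi P_2=S_{K+s}P_2=P_2$. Rotations commute with $S_t$, so $\mu$ generates $R_{F(\ua)}P_2$ at $\pi(\ua)$, and this distribution is ergodic. By Theorem \ref{Palm} it is a fractal distribution.
\end{proof}

\section{Further Comments}

Kempton \cite[Section 7]{Kem} expected that positivity of the matrices could be relaxed, and the proof above confirms this. Suppose only that the $A_i$ are invertible contractions with two distinct Lyapunov exponents and that the sets $T_i(E)$ are disjoint. Oseledets' theorem gives invariant directions $F(\ua)$ and $\rho(\ua)$, where $\rho(\ua)$ is the one expanded faster by $A_{a_1\cdots a_n}^{-1}$ and depends only on $a_0,a_{-1},\dots$. Assume the projection condition for its law.

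Let $\Omega$ consist of sequences $\ua$ together with one of the four choices of $(u,v)$, let $f$ be induced by $\sigma$ and $A_{a_1}^{-1}$, and let $\PP$ be an ergodic lift of the Bernoulli measure. Then $\int\log\lambda_1\,d\PP>0$, so $\lambda_n(f^{-n}\omega)\to\infty$ almost surely, and this is the only divergence used in Proposition \ref{Generate}. The remaining arguments are unchanged. Theorem \ref{Main} follows, with $R_{F(\ua)}$ now the rotation taking the horizontal to $F(\ua)$ for which the lower right entry of $L$ is positive, at a typical $\omega$ above $\ua$.

The projection condition enters Theorem \ref{Main} only through Lemma \ref{Stretch}. We have not addressed the questions in \cite{Kem} about singular projections.

\section{Appendix: The Flow on Ellipses}

We prove the two remaining assertions of \cite[Theorem 6.1]{Kem}. Nothing above depends on this section.

Given $\ua$ and large $t$, let $x=\pi(\ua)$ and let $w=a_1\cdots a_n$ be the longest prefix with $B(x,e^{-t})\subset X_w$. Take a singular value decomposition $A_w=U\Delta V$ with $\Delta=\operatorname{diag}(\alpha_1(w),\alpha_2(w))$ and $\alpha_1>\alpha_2$. By Perron's theorem for $A_w^\top A_w$, the major axis of $X_w$ has direction in $A_w\Q_1$. We may thus take $U=R_{\theta^\perp(w)}$, where $\theta(w)$ is the direction of the minor axis. Moreover $\theta(w)$ is within $O(\tau^n)$ of its limit $F_{ss}(\ua):=F(\ua)^\perp$.

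For a direction $\theta$, let $\Gamma$ be a smallest rotation making $VA_w^{-1}\theta$ vertical, and put
\[
D(z)=e^t\Delta\Gamma V(z-\pi(\sigma^n\ua)),\qquad\nu_{\ua,\theta,t}=S_0(D\mu).
\]
The ellipse $D^{-1}(X)$ is centred at $\pi(\sigma^n\ua)$ and has semi-axes $e^{-t}/\alpha_2$, in direction $A_w^{-1}\theta$, and $e^{-t}/\alpha_1$. The map $D$ sends its long axis to the vertical. So $\nu_{\ua,\theta,t}$ is Kempton's auxiliary flow, with the orientations of the axes made explicit.

Comparing two sceneries at all large times, rather than on average, requires control of the mass near the edge of the ball, compare \cite{AEPS}. The following lemma provides it by standard arguments. Write $\alpha_*=\min_i\|A_i^{-1}\|^{-1}$.

\begin{lemma}\label{Annulus}
Let $\gamma>0$ and $\Lambda(x,\delta)=\{z:\bigl||z-x|-\delta\bigr|\leq\delta^{1+\gamma}\}$. For $\mu$-almost every $x$ we have $\mu(\Lambda(x,\delta))=o(\mu(B(x,\delta)))$ as $\delta\to0$.
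\end{lemma}

\begin{proof}
The set $E$ lies in no chord of $X$. Otherwise the $T_i$ would map that chord to disjoint closed subintervals of itself, and $E$ would have zero length, against the projection condition. So there is $j$ such that every sufficiently thin strip misses some $X_w$ with $|w|=j$. If $h(\delta)$ is the supremum of the masses of strips of width $\delta$, self-affinity gives $h(\delta)\leq(1-\min_ip_i^j)\,h(\alpha_*^{-j}\delta)$ for small $\delta$. Hence $h(\delta)=O(\delta^q)$ for some $q>0$.

Write $\mu$ as a convex combination of the $T_w\mu$, over the words $w$ at which $\alpha_1(w)$ first falls below $\delta$. These satisfy $\alpha_1(w)\geq\alpha_*\delta$ and $\alpha_*^{|w|}\leq\delta$. We are free to decrease $\gamma$, so by \eqref{cone} we may assume $\alpha_2(w)=O(\delta^{1+\gamma})$. Orthogonal projection to the major axis of $X_w$ then sends $X_w\cap\Lambda(x,\delta)$ into an annulus of radius $\delta$ and width $O(\delta^{1+\gamma})$, which meets that axis in at most two segments of length $O(\delta^{1+\gamma/2})$. So $T_w^{-1}(X_w\cap\Lambda(x,\delta))$ lies in two strips of width $O(\delta^{\gamma/2})$. Every $X_w$ meeting $\Lambda(x,\delta)$ lies in $B(x,4\delta)$, and summing over these gives
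\[
\mu(\Lambda(x,\delta))=O(\delta^{q\gamma/2})\,\mu(B(x,4\delta)).
\]

Finally, a ball of radius $8\delta$ is covered by boundedly many sets of diameter $\delta$, so
\[
\int\frac{\mu(B(x,8\delta))}{\mu(B(x,\delta))}\,d\mu(x)=\int\!\!\int_{B(y,8\delta)}\frac{d\mu(x)}{\mu(B(x,\delta))}\,d\mu(y)=O(1).
\]
The Borel--Cantelli lemma along $\delta=2^{-i}$ now shows that almost surely $\mu(B(x,4\delta))=O(\log^2\delta)\,\mu(B(x,\delta))$, and the lemma follows.
\end{proof}

\begin{prop}\label{Ellipses}
For almost every $\ua$ we have
\[
S_t(\mu-x)=R_{\theta^\perp(w)}\nu_{\ua,\theta(w),t}
\]
for all large $t$, and $d\bigl(S_t(\mu-x),\,R_{F(\ua)}\nu_{\ua,F_{ss}(\ua),t}\bigr)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
First we check that $n$ grows at least linearly in $t$. Each $T_i(X)$ meets $\partial X$ in a finite set and $E$ is infinite, so some $X_{w_0}$ lies in the interior of $X$. Almost surely, for all large $j$ there is $i\in[j,2j]$ such that $a_{i+1}a_{i+2}\cdots$ begins with $w_0$. Then $X_{a_1\cdots a_j}$ contains a ball about $x$ of radius a constant times $\alpha_*^{2j}$, as required.

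Since $T_w\mu$ is proportional to $\mu|_{X_w}$, composing $D$ with $T_w^{-1}$ gives
\[
\nu_{\ua,\theta,t}=S_t\bigl(\Delta\Gamma\Delta^{-1}U^{-1}(\mu|_{X_w}-x)\bigr).
\]
For $\theta=\theta(w)$ we have $\Gamma=I$, and the first assertion follows because $B(x,e^{-t})\subset X_w$.

For $\theta=F_{ss}(\ua)$ the direction $U^{-1}\theta$ is within $O(\tau^n)$ of the vertical. As $VA_w^{-1}\theta=\Delta^{-1}U^{-1}\theta$, the angle of $\Gamma$ is $O(\tau^n\alpha_2/\alpha_1)$. Therefore
\[
M:=R_{F(\ua)}\Delta\Gamma\Delta^{-1}U^{-1}=I+O(\tau^n)=I+o(e^{-\gamma t})
\]
for some constant $\gamma>0$. The two measures being compared are the images, under $z\mapsto e^t(z-x)$ and $z\mapsto e^tM(z-x)$, of the normalised restrictions of $\mu$ to
\[
B(x,e^{-t})\qquad\text{and}\qquad X_w\cap(x+e^{-t}M^{-1}X).
\]
These sets differ only within $\Lambda(x,e^{-t})$, so by Lemma \ref{Annulus} the restrictions differ by $o(1)$ in total variation. The two maps differ by $o(1)$ uniformly on both sets, and so the Prokhorov distance tends to zero.
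\end{proof}

Theorem \ref{Main} and Proposition \ref{Ellipses} together give all of \cite[Theorem 6.1]{Kem}.

\end{document}
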